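\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}

\title{A Short Construction of Non-Regular Lie Groups\\ on Complete Model Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Saluta recently proved that a Lie group modelled on a complete locally
convex space need not be regular and need not have an exponential function.
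We give a short proof of both theorems, including the construction of the
underlying nil algebra $A$.  Their obstruction comes from an infinite
nonvanishing word in $A$.  We use instead the increments of an evolution over
disjoint time intervals.  These can be prescribed independently, as finite
products of exponentials, and rescaling such a product does not destroy any of
its homogeneous components.  The result is a single smooth control, with
values in a two-dimensional space, no nonzero multiple of which has an
evolution in the group $1+A$.  The analytic structure of this group follows
from one lemma on polynomial maps, without the theory of continuous inverse
algebras.
\end{abstract}

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 22E65; Secondary 16N40, 46A13, 46H05.

\smallskip
\noindent\textbf{Key words and phrases.}
Locally convex Lie group, regularity, semiregularity, exponential function,
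nil algebra, product of exponentials.

\section{Introduction and main results}
\label{sec:introduction}

In a Banach--Lie group, every continuous curve in the Lie algebra is the
logarithmic derivative of a curve in the group.  For more general model spaces
there is no existence theorem for differential equations from which to deduce
this, and Milnor~\cite{Milnor} made the property, for smooth curves and with
smooth dependence, into the definition of a \emph{regular} Lie group.  Neeb's
survey \cite[Problems~II.1 and~II.2]{Neeb} asks whether a Mackey-complete model
space guarantees a smooth exponential function, and whether it guarantees
regularity.  Both questions were still open in the monograph of Gl\"ockner and
Neeb~\cite{GNBook}.  Han and Saluta~\cite{HS} answered them in the negative in
July 2026.  Our purpose is to simplify their proof, which is the only earlier
one known to us.

We fix the terminology.  Locally convex spaces are Hausdorff.  A \emph{left
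evolution} of a curve $\xi:[0,1]\to\mathbf L(G)$ in a Lie group $G$ is a $C^1$
curve $u:[0,1]\to G$ with $u(0)=e$ and $u'=T_eL_u\,\xi$.  The group is
\emph{$C^k$-semiregular} if all $C^k$ curves have left evolutions; regular
groups are $C^\infty$-semiregular.  A complex analytic Lie group is a
\emph{BCH--Lie group} if it has an exponential function which is an analytic
local diffeomorphism at $0$.  Our first example consists of units of an
algebra.  There the left equation reads $u'=u\xi$, and
\begin{equation}
  u'=-u\gamma \quad\Longleftrightarrow\quad (u^{-1})'=\gamma u^{-1},
  \label{eq:left-right}
\end{equation}
so we may work with the right equation $U'=\gamma U$.

\begin{theorem}[Failure of semiregularity]
\label{thm:main}
There is a contractible complex analytic BCH--Lie group $H$, modelled on the
complete Silva space $\C^{(\N)}$, whose exponential function is an analytic
diffeomorphism $\mathbf L(H)\to H$ and which has the following property.
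There are a two-dimensional complex subspace $W\subseteq\mathbf L(H)$ and a
curve $\gamma\in C^\infty([0,1],W)$ such that, for every $\lambda\in\C^\times$,
the problem
\begin{equation}
  U'(t)=\lambda\gamma(t)U(t),\qquad U(0)=1,
  \label{eq:ivp}
\end{equation}
has a unique smooth solution on $[0,1)$ and no $C^1$ solution on $[0,1]$.
In particular, $H$ is not $C^k$-semiregular for any $k\in\{0,1,\ldots,\infty\}$.
\end{theorem}

The curves $\gamma_\lambda:=\lambda\gamma$ tend to $0$ in $C^\infty([0,1],W)$
as $\lambda\to0$, so this contains \cite[Theorem~1.1]{HS}.  The linear
dependence on $\lambda$ and the value $\dim W=2$ are by-products of the
simplification.  The next statement is \cite[Theorem~1.2]{HS}.

\begin{theorem}[Failure of exponentiation]
\label{thm:noexp}
With $H$ as above and $\R$ acting on loops by translation,
$\widetilde G:=C^\infty(S^1,H)\rtimes_\alpha\R$ is a Lie group modelled on a
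complete locally convex space.  For some $g\in\mathbf L(\widetilde G)$, the
constant curve $g$ has no left evolution.  Thus $g$ is not the generator of a
one-parameter subgroup, and $\widetilde G$ has no exponential function.
\end{theorem}

As in \cite{HS}, the group is $H=1+A$ for a graded nil algebra $A$.  Our
argument also recovers the general statement \cite[Theorem~1.3]{HS}.

\begin{theorem}[Arbitrary graded nil algebras]
\label{thm:general}
Let $A=\bigoplus_{n\geq1}A_n$ be a graded complex nil algebra which is
generated by $A_1$, with $\dim A_1<\infty=\dim A$.  Give $\B:=\C1\oplus A$ its
finest locally convex topology.  Then the conclusions of
Theorem~\ref{thm:main} hold for $H=1+A$, with $A_1$ in place of the
two-dimensional space $W$.  Moreover, $\B$ is a complete continuous inverse
algebra, $\B^\times$ is a complex analytic BCH--Lie group, and
\eqref{eq:ivp} has no $\B$-valued $C^1$ solution on $[0,1]$.  In particular,
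$\B^\times$ is not $C^k$-semiregular for any $k$.
\end{theorem}

We explain where the proof becomes simpler.  Han and Saluta follow the running
product $(1+\lambda\varepsilon_nb_n)\cdots(1+\lambda\varepsilon_1b_1)$, whose
component of degree $n$ is a multiple of the word $b_n\cdots b_1$.  All these
words must be nonzero, so an infinite word is selected by K\"onig's lemma.
The logarithmic derivatives of the factors involve higher powers of $b_n$ and
of $\lambda$, and have to be expanded and estimated.

We do not follow the running product.  If a solution $U$ is continuous at
time $1$, then its \emph{increments} $U(t)U(s)^{-1}$ tend to $1$ as
$s,t\to1$.  An increment depends only on the control between $s$ and $t$.  It
therefore suffices to find, for each $n$ separately, an arbitrarily small
control whose increment has a nonzero component of degree $n$.  A suitable
product of $n$ exponentials of elements of $A_1$ has such a component.
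Multiplying the control by $\varepsilon$ multiplies that component by
$\varepsilon^n$, so smallness costs nothing.  No infinite word and no explicit
derivative estimates are needed.

The preparations shorten as well.  In \cite{HS} the nil algebra is quoted from
the literature, uniform nilpotence is recovered by a Baire argument, and $H$ is
obtained as a Lie subgroup of $\B^\times$ through the theory of continuous
inverse algebras.  Here the algebra is constructed in full, with uniform
nilpotence built in, and the Lie group structure is read off from polynomial
formulas.  The proof of Theorem~\ref{thm:main} uses only the basic facts of
locally convex calculus.

The choice of the group $1+A$, the idea of pulses accumulating at time $1$ and
forcing unbounded degree, and the suspension used for
Theorem~\ref{thm:noexp} are due to Han and Saluta.  The algebra is
Golod's~\cite{Golod}.  Placing a sequence of small controls on consecutive
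intervals is also the idea behind Hanusch's theorem that semiregularity implies
Mackey continuity of the evolution map \cite[Theorem~C]{Hanusch}, and our
rescaling is the familiar dilation of a Carnot group.  Neither theory is
needed below.

Section~\ref{sec:algebra} constructs the algebra and Section~\ref{sec:group}
the Lie group.  Section~\ref{sec:control} constructs the control and proves
Theorem~\ref{thm:main}.  Sections~\ref{sec:general} and~\ref{sec:suspension}
deduce Theorems~\ref{thm:general} and~\ref{thm:noexp}.

\section{The nil algebra}
\label{sec:algebra}

We need a graded associative complex algebra $A=\bigoplus_{n\geq1}A_n$,
generated by a finite-dimensional $A_1$, with the following two properties.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item\label{A1} $A_n\neq0$ for all $n\geq1$.
\item\label{A2} For each $k$ there is an $N_k$ such that $a^{N_k}=0$ for all
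$a\in A_1\oplus\cdots\oplus A_k$.
\end{enumerate}
The following is a condensed version of Golod's construction.  The dimension
count is that of Golod and Shafarevich in Vinberg's form, and the use of
induction in place of Hilbert series follows Regev and Regev; see \cite{RR}
for both.  The induction is arranged as in the counting of words with
forbidden factors.

\begin{proposition}[Golod]
\label{prop:golod}
Such an algebra exists, with $\dim A_1=2$.
\end{proposition}

\begin{proof}
Let $T=\C\langle x,y\rangle=\bigoplus_{n\geq0}T_n$ be the free algebra.  Given
$k\geq1$, list the nonempty words of length at most $k$ as $w_1,\ldots,w_m$,
and choose $N=N_k\geq2$ with
\[
  (N+1)^m(2/3)^N\leq 2^{-k}/3.
\]
Expand $(z_1w_1+\cdots+z_mw_m)^N$ as a polynomial in central variables $z_i$,
and let $R_k\subseteq T$ be the set of its nonzero coefficients.  There are at
most $(N+1)^m$ of them, each homogeneous of degree at least $N$.  Hence
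$R:=\bigcup_kR_k$ satisfies
\begin{equation}
  \sum_{r\in R}(2/3)^{\deg r}\leq\frac13.
  \label{eq:few}
\end{equation}
Let $I=\bigoplus_nI_n$ be the ideal generated by $R$, and put $A:=T_{\geq1}/I$.
Then \ref{A2} holds and $\dim A_1=2$.

Put $d_n:=\dim(T_n/I_n)$, with $T_n=0$ for $n<0$.  For $n\geq1$ we have
\[
  I_n=I_{n-1}T_1+\sum_{r\in R}T_{n-\deg r}\,r .
\]
The first summand has codimension $2d_{n-1}$ in $T_n$ and contains
$I_{n-\deg r}\,r$ for every $r$.  Adding $T_{n-\deg r}\,r$ therefore lowers the
codimension by at most $d_{n-\deg r}$, and so
\[
  d_n\geq2d_{n-1}-\sum_{r\in R}d_{n-\deg r}.
\]
We claim that $d_n\geq\frac32d_{n-1}$ for all $n$.  This is clear for $n\leq0$.
If it holds at all indices below $n$, then
$d_{n-\deg r}\leq(2/3)^{\deg r-1}d_{n-1}$.  By \eqref{eq:few} the last sum is
at most $\frac12d_{n-1}$, which proves the claim.  As $d_0=1$, we obtain
\ref{A1}.
\end{proof}

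\section{The group \texorpdfstring{$1+A$}{1+A}}
\label{sec:group}

A complex vector space of countably infinite dimension, with its finest
locally convex topology, is isomorphic to the locally convex direct sum
$\C^{(\N)}$.  This is a complete Silva space, and a finite product of such
spaces is again of the same kind.  Recall that a map $f$ between complex
locally convex spaces is \emph{analytic} if it is continuous and, for each $x$,
there are continuous homogeneous polynomials $P_j$ of degree $j$ with
$f(x+h)=\sum_jP_j(h)$ for $h$ near $0$; see \cite{BS}.  The next lemma is
standard, and part~(a) goes back to Kakutani and Klee~\cite{KK}.

\begin{lemma}[Testing on finite-dimensional subspaces]
\label{lem:test}
Let $E=\C^{(\N)}$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item A set $O\subseteq E$ is open if it meets every finite-dimensional
subspace in a relatively open set.
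\item A map $f$ from $E$ to a complex locally convex space is analytic if it is
polynomial on every finite-dimensional subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The hypothesis is invariant under translation, so it suffices to show that
$O$ is a neighbourhood of $0$ when $0\in O$.  Let $(e_j)$ be a basis.  By
compactness we can choose $r_1,r_2,\ldots>0$ successively so that each polydisc
$\{\sum_{j\leq n}z_je_j:|z_j|\leq r_j\}$ lies in $O$.  The union of these
polydiscs is absolutely convex and absorbing, hence a neighbourhood of $0$.

(b) Fix $x$ and write $f(x+zh)=\sum_jz^jP_j(h)$ for $z\in\C$; for each $h$ the
sum is finite.  Each $P_j$ is a homogeneous polynomial of degree $j$ on every
finite-dimensional subspace, and hence on $E$ by polarization.  By (a), $f$ and
all $P_j$ are continuous.  Now take $z=1$.
\end{proof}

Here and in Section~\ref{sec:control}, $A$ is any algebra of the kind described
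at the start of Section~\ref{sec:algebra}.  Each $A_n$ is spanned by products
of $n$ elements of $A_1$ and is thus finite-dimensional.  We give $A$ and
$\B=\C1\oplus A$ their finest locally convex topologies, so that both are
isomorphic to $\C^{(\N)}$.  Multiplication in $\B$ is analytic by
Lemma~\ref{lem:test}(b).  We write $\pi_n$ for the projection of $\B$ onto its
component of degree $n$.  The closed affine hyperplane $H:=1+A$ has the global
chart $1+a\mapsto a$.

\begin{proposition}
\label{prop:group}
$H$ is a contractible complex analytic BCH--Lie group with $\mathbf L(H)=A$.
Its exponential function $a\mapsto e^a$ is an analytic diffeomorphism $A\to H$.
\end{proposition}

\begin{proof}
By \ref{A2}, each of the series
\[
  (1+a)^{-1}=\sum_{j\geq0}(-a)^j,\qquad
  e^a=\sum_{j\geq0}\frac{a^j}{j!},\qquad
  \log(1+a)=-\sum_{j\geq1}\frac{(-a)^j}{j}
\]
is a polynomial in $a$ on every finite-dimensional subspace of $A$.  All three
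maps are therefore analytic.  Identities between power series in one variable
remain valid at nilpotent elements.  Hence $H$ is an analytic Lie group,
$t\mapsto e^{ta}$ is a one-parameter subgroup with initial velocity $a$, and
$\log$ is the inverse of $a\mapsto e^a$.  Finally, $H$ is convex and thus
contractible.
\end{proof}

In fact the BCH series of any $a,b\in A$ terminates and has sum
$\log(e^ae^b)$, since its homogeneous terms are the coefficients of the
polynomial $z\mapsto\log(e^{za}e^{zb})$.

\section{A control with values in degree one}
\label{sec:control}

Fix a norm on $A_1$.

\begin{lemma}[Small products of exponentials]
\label{lem:block}
For all $n\geq1$ and $\varepsilon>0$ there are $a_1,\ldots,a_n\in A_1$ of norm
at most $\varepsilon$ such that
\[
  \pi_n\bigl(e^{\lambda a_n}\cdots e^{\lambda a_1}\bigr)\neq0
  \qquad(\lambda\in\C^\times).
\]
\end{lemma}

\begin{proof}
By \ref{A1} there are $b_1,\ldots,b_n\in A_1$ with $b_n\cdots b_1\neq0$.  The
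map
\[
  p(s_1,\ldots,s_n):=\pi_n\bigl(e^{s_nb_n}\cdots e^{s_1b_1}\bigr)
\]
is a homogeneous polynomial of degree $n$, in which $s_1\cdots s_n$ has
coefficient $b_n\cdots b_1$.  So $p(s)\neq0$ for some $s$, and then
$p(\lambda s)=\lambda^np(s)\neq0$ for all $\lambda\neq0$.  In particular we may
take $s$ as small as we wish.  Put $a_i:=s_ib_i$.
\end{proof}

\begin{theorem}[The control]
\label{thm:control}
There is a curve $\gamma\in C^\infty([0,1],A_1)$, vanishing to infinite order
at $0$ and $1$, such that the following holds for every $\lambda\in\C^\times$.
Problem \eqref{eq:ivp} has exactly one $\B$-valued $C^1$ solution on $[0,1)$.
This solution is smooth, takes values in $H$, and has no limit in $\B$ as
$t\to1$.
\end{theorem}

\begin{proof}
Let $t_j:=1-2^{-j}$.  For $j\geq1$, choose a smooth real function $\varphi_j$
with support in $(t_{j-1},t_j)$ and integral $1$.  Put $m_n:=n(n+1)/2$, so that
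the $n$th block of indices, $m_{n-1}<j\leq m_n$, has $n$ members.  Applying
Lemma~\ref{lem:block} to each block separately, we find $c_1,c_2,\ldots\in A_1$
such that $\|\varphi_jc_j\|_{C^j}\leq2^{-j}$ for all $j$ and
\begin{equation}
  g_n:=e^{\lambda c_{m_n}}\cdots e^{\lambda c_{m_{n-1}+1}}
  \quad\text{satisfies}\quad \pi_n(g_n)\neq0
  \label{eq:increments}
\end{equation}
for all $n\geq1$ and $\lambda\neq0$.  The series
\[
  \gamma:=\sum_{j\geq1}\varphi_jc_j
\]
converges in every $C^r$ norm.  Hence $\gamma$ is smooth and, like each of its
terms, vanishes to infinite order at both endpoints.

Fix $\lambda\neq0$, let $\Phi_j(t):=\int_0^t\varphi_j$, and define
\[
  U(t):=e^{\lambda\Phi_j(t)c_j}\,e^{\lambda c_{j-1}}\cdots e^{\lambda c_1}
  \qquad(t_{j-1}\leq t\leq t_j).
\]
The pieces agree and are constant near the points $t_j$, so $U$ is a smooth
$H$-valued solution of \eqref{eq:ivp} on $[0,1)$.  Any $\B$-valued $C^1$
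solution $V$ satisfies $(U^{-1}V)'=0$ and therefore equals $U$.

Suppose that $U(t)$ converges as $t\to1$.  The limit lies in the closed set
$H$, so continuity of the group operations gives
\[
  g_n=U(t_{m_n})\,U(t_{m_{n-1}})^{-1}\longrightarrow1 .
\]
However, a finite-dimensional subspace of $\B$ is annihilated by $\pi_n$ for
all large $n$.  By \eqref{eq:increments}, it contains only finitely many of the
$g_n$.  The set $\{g_n:n\geq1\}$ is thus closed, by Lemma~\ref{lem:test}(a),
and it does not contain $1$.  This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A$ from Proposition~\ref{prop:golod}, put $W:=A_1$, and apply
Proposition~\ref{prop:group} and Theorem~\ref{thm:control}.  By
\eqref{eq:left-right}, the smooth curve $-\gamma$ has no left evolution, which
excludes $C^k$-semiregularity for every $k$.
\end{proof}

\begin{remark}
The dimension of $W$ cannot be lowered.  A control $f(t)a$, with $f$
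complex-valued and $a\in A$, has the evolution $t\mapsto\exp(a\int_0^tf)$.
\end{remark}

\section{General nil algebras and the full unit group}
\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The spaces $A_n$ are finite-dimensional and $A_{n+1}=A_1A_n$, so
$\dim A=\infty$ implies \ref{A1}.  For \ref{A2} we use the usual category
argument, as in \cite{HS}.  The space $A_1\oplus\cdots\oplus A_k$ is the union
of the zero sets of the polynomial maps $a\mapsto a^N$, $N\geq1$.  By Baire's
theorem one of these sets has an interior point, and the corresponding
polynomial vanishes identically.  Proposition~\ref{prop:group} and
Theorem~\ref{thm:control} now give all assertions about $H$ and about
\eqref{eq:ivp}.

The unit group $\B^\times=\{u:\pi_0(u)\neq0\}$ is open.  The map
$(z,h)\mapsto zh$ is an analytic group isomorphism
$\C^\times\times H\to\B^\times$, with analytic inverse
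$u\mapsto(\pi_0(u),u/\pi_0(u))$.  Hence $\B^\times$ is a product of two complex
analytic BCH--Lie groups and is itself one.  In particular inversion is
continuous, so the complete algebra $\B$ is a continuous inverse algebra.  By
\eqref{eq:left-right}, $-\gamma$ has no left evolution in $\B^\times$.
\end{proof}

\begin{remark}
Gl\"ockner and Neeb~\cite{GNCIA} showed that a Mackey-complete continuous
inverse algebra has a regular unit group if it satisfies their growth condition
on the $n$-fold multiplication maps.  So $\B$ violates that condition, and we
recover \cite[Corollary~1.4]{HS}.
\end{remark}

\section{Suspension of the control}
\label{sec:suspension}

We finish with the suspension argument of \cite[Section~6]{HS}, written in the
affine chart.  It uses the standard construction of mapping groups: if $M$ is a
compact manifold and $K$ is a Lie group, then $C^\infty(M,K)$ is a Lie group
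modelled on $C^\infty(M,\mathbf L(K))$, with a chart at the identity given by
composition with a chart of $K$ \cite[Theorem~I.3]{NW}.

\begin{proof}[Proof of Theorem~\ref{thm:noexp}]
Let $S^1=\R/\mathbb Z$ and $E:=C^\infty(S^1,A)$, with the topology of uniform
convergence of all derivatives.  This space is complete because $A$ is, and
$C^\infty(S^1,H)=1+E$ is a Lie group with global chart $1+f\mapsto f$.  Put
$(\alpha_zf)(s):=f(s+z)$.  The map $\R\times E\to E$, $(z,f)\mapsto\alpha_zf$,
is continuous.  By Taylor's formula, its derivative at $(z,f)$ in the direction
$(w,h)$ is $\alpha_z(wf'+h)$, so it is smooth by induction.  Thus
\[
  (F,z)(K,w):=(F\cdot\alpha_zK,\ z+w)
\]
makes $\widetilde G=(1+E)\times\R$ a Lie group modelled on the complete space
$E\times\R$.

The curve $\gamma$ of Theorem~\ref{thm:control} vanishes to infinite order at
$0$ and $1$, so it defines an element of $E$.  Let $g:=(-\gamma,1)$, and suppose
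that $t\mapsto(F_t,z_t)$ is a left evolution of the constant curve $g$.
Differentiating the product above in $(K,w)$ at the identity gives
\[
  \frac{d}{dt}z_t=1,\qquad \frac{d}{dt}F_t=-F_t\cdot\alpha_{z_t}\gamma,
  \qquad (F_0,z_0)=(1,0).
\]
Hence $z_t=t$.  Evaluation at $0\in S^1$ is continuous and linear, so
$u(t):=F_t(0)$ is a $C^1$ curve in $H$ with $u'=-u\gamma$ and $u(0)=1$.  By
\eqref{eq:left-right}, $u^{-1}$ solves \eqref{eq:ivp} on $[0,1]$ with
$\lambda=1$, contrary to Theorem~\ref{thm:control}.

A one-parameter subgroup with generator $g$ would restrict to a left evolution
of $g$.  So there is none, and $\widetilde G$ has no exponential function.
\end{proof}

\end{document}
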